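\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title{Limiting Distribution of the Rightmost Particle in Branching Brownian Motion with Moving and Time-Varying Catalysts.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bocharov and Harris proved that the centred rightmost particle of a branching Brownian motion with a fixed point catalyst converges to a mixture of Gumbel distributions. We extend their theorem to catalysts whose position, shape and strength depend on time in a merely measurable way. Suppose that the catalyst stays within distance $o(t)$ of a ray, has subexponential mass, and sustains exponential growth along the ray. Then a limit law exists if and only if the mean population has a limiting growth rate, and the limit is a Gumbel mixture directed by an additive martingale. We also determine the structure of the limit for every non-explosive branching diffusion on the line, with no time-homogeneity, localisation, boundedness or moment assumption.
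\end{abstract}

\section{Introduction and Main Results.}

\subsection{Model}
The catalyst in this article is a measurable family $(\mu_t)_{t\geq0}$ of measures on $\R$. The example to keep in mind is $\mu_t=\beta(t)\delta_{\gamma(t)}$, a point of strength $\beta(t)$ travelling along a path $\gamma$. We put $\|\nu\|:=\sup_x\nu([x,x+1])$ and assume that $t\mapsto\|\mu_t\|$ is locally bounded.

Under $\mathbb P^{s,x}$ let $(X_t)_{t\geq s}$ be a Brownian motion with $X_s=x$, and let $p_t(x,z)$ be the heat kernel. The catalyst defines a continuous additive functional $A$ of $(t,X_t)$ through
\[
\mathbb E^{s,x}\int_s^t f(r,X_r)\,\dd A_r=\int_s^t\!\!\int p_{r-s}(x,w)f(r,w)\,\mu_r(\dd w)\,\dd r,\qquad f\geq0 .
\]
Its existence is classical \cite[Chapter IV]{BG}, because for $f=1$ the right-hand side is $O(\sqrt{t-s})$ uniformly in $x$ on bounded time intervals. Particles move as independent Brownian motions. Given its path, a particle born at time $s$ is alive at time $t$ with probability $\e^{-(A_t-A_s)}$, and it leaves two children at the place of its death.

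\subsection{Main Results}
We write $P^{s,x}$ for the law of the system started by one particle at $x$ at time $s$, with $P^x:=P^{0,x}$ and $P:=P^0$, and $(\mathcal F_t)$ for its filtration. Let $N_t$ be the set of particles alive at time $t$ and $X^u_t$ the position of $u\in N_t$. Put
\[
R_t:=\max_{u\in N_t}X^u_t,\qquad N_t^y:=\{u\in N_t: X^u_t>y\}.
\]
The mean density of particles under $P$ is denoted by $\rho(t,\cdot)$, so that $E|N^y_t|=\int_y^\infty\rho(t,z)\,\dd z$.

For $\mu_t\equiv\beta\delta_0$, Bocharov and Harris \cite{BH} proved that
\begin{equation}\label{BH}
\lim_{t\to\infty}P^x\Big(R_t\leq\frac\beta2t+y\Big)=E^x\exp\big\{-M_\infty\e^{-\beta y}\big\},
\end{equation}
where $M_\infty$ is the limit of the martingale $\sum_{u\in N_t}\e^{-\beta|X^u_t|-\beta^2t/2}$. The centring and the martingale come from the principal eigenvalue and eigenfunction of $\frac12\partial_x^2+\beta\delta_0$. A time-dependent catalyst has neither, so we define $m(t)$, $\varphi$ and $M_t$ by
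\begin{equation}\label{defs}
E\big|N_t^{m(t)}\big|=1,\qquad \varphi_s(x):=\lim_{t\to\infty}E^{s,x}\big|N_t^{m(t)}\big|,\qquad M_t:=\sum_{u\in N_t}\varphi_t(X^u_t).
\end{equation}
The first equation has a unique solution once $E|N_t|>1$. The existence of $\varphi$ is part of what we prove.

Our main theorem concerns catalysts such that, for some $c\in\R$ and some non-decreasing function $d(t)=o(t)$,
\begin{equation}\label{ray}
\supp\mu_t\subseteq[ct-d(t),ct+d(t)],\qquad \|\mu_t\|\leq\e^{o(t)}.
\end{equation}
Let $\underline\lambda$ and $\overline\lambda$ be the lower and upper limits of $t^{-1}\log\rho(t,ct)$ as $t\to\infty$.

\begin{Theorem}\label{main}
Assume \eqref{ray}.
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{growth}
\frac1t\log E|N_t|\to\lambda\in(0,\infty),
\end{equation}
and put $\theta:=c+\sqrt{c^2+2\lambda}$. Then $m(t)/t\to\theta/2$, the limit $\varphi$ exists, $(M_t)$ is an $L^2$-bounded martingale, and for all $x,y\in\R$
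\begin{equation}\label{main_eq}
\lim_{t\to\infty}P^x\big(R_t\leq m(t)+y\big)=E^x\exp\big\{-M_\infty\e^{-\theta y}\big\}.
\end{equation}
Moreover $t^{-1}\log|N_t|\to\lambda\mathbf 1_{\{M_\infty>0\}}$, $P^x$-almost surely.
\item[(b)] Suppose only that $0<\underline\lambda\leq\overline\lambda<\infty$. Then $\varphi$ and $M_\infty$ still exist, $EM_\infty=1$, and $R_t-m(t)$ is tight as $t\to\infty$ under $P(\,\cdot\,|\,M_\infty>0)$. Under this measure, $R_t$ minus some deterministic centring converges in distribution if and only if \eqref{growth} holds.
\end{enumerate}
\end{Theorem}

No rate of convergence in \eqref{growth} and no regularity in time are required.

\begin{Remark}
For $\mu_t\equiv\beta\delta_0$ the mean density at $z$ after time $t$, starting from $x$, is
\[
p_t(x,z)+\beta\e^{\beta^2t/2-\beta(|x|+|z|)}\Phi\Big(\beta\sqrt t-\frac{|x|+|z|}{\sqrt t}\Big),
\]
where $\Phi$ is the standard normal distribution function. For $\mu_t=\beta\delta_{ct}$ with $|c|<\beta$, the Cameron--Martin formula then gives $\theta=\beta+c$ and
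\[
m(t)=\frac\theta2t+\frac1\theta\log\frac\beta\theta+o(1),\qquad
\varphi_t(x)=\e^{c(x-ct)-\beta|x-ct|-(\beta^2-c^2)t/2}.
\]
The case $c=0$ is \eqref{BH}.

Now let $\mu_t=\beta(t)\delta_0$ with $\beta(\cdot)$ between two positive constants, so that (b) applies. Coupling reflected Brownian motions shows that $E^{s,x}|N_t|$ is largest at $x=0$, and hence that $\log E^{s,0}|N_t|$ is subadditive. So \eqref{main_eq} holds if $\beta(\cdot)$ is periodic, and it holds for almost every sample of a stationary ergodic $\beta(\cdot)$. If $\beta(\cdot)$ takes the values $1$ and $2$ alternately on the intervals $[j!,(j+1)!)$, then \eqref{growth} fails and there is no limit law.
\end{Remark}

Theorem \ref{main} rests on the next result, in which the catalyst need not follow a ray and the growth need not be exponential. Put
\[
b(t):=2+t+\sup_{r\leq t+1}\|\mu_r\|.
\]

\begin{Theorem}\label{cox}
Suppose that $E|N_t|\to\infty$ and that, for some $t_0\geq1$,
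\begin{equation}\label{dense}
\rho(t,x)\geq b(t)^9\qquad\text{for all }t\geq t_0,\ x\in\supp\mu_t .
\end{equation}
Then $\varphi$ exists and $(M_t)$ is an $L^2$-bounded martingale. If $E|N_t^{y_t}|\to a\in(0,\infty)$, then for all $x\in\R$ and $H\in\mathcal F_\infty$
\[
\lim_{t\to\infty}P^x\big(\{R_t\leq y_t\}\cap H\big)=E^x\big[\e^{-aM_\infty}\mathbf 1_H\big].
\]
\end{Theorem}

We have not optimised the exponent $9$. The theorem covers, for example, $\mu_t=(1+t)^\eta\delta_0$ for every $\eta>-\frac12$, by comparison with a constant catalyst on $[t/2,t]$.

Finally we drop all assumptions on the catalyst. By a \emph{branching diffusion} we mean the following system.
\begin{itemize}
\item Particles follow a Feller process on $\R$, possibly time-inhomogeneous, with continuous paths and strictly positive transition densities.
\item They die according to an arbitrary finite continuous additive functional $A$ of the space-time motion.
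\item A particle dying at $(t,x)$ leaves $j\geq1$ children there with probability $\pi_j(t,x)$.
\item Under every $P^{s,x}$ there are finitely many deaths in bounded time intervals.
\end{itemize}
For $\alpha\in(0,1)$ define the quantile $q_t(\alpha)$ by $P(R_t\leq q_t(\alpha))=\alpha$.

\begin{Theorem}\label{universal}
For every branching diffusion, every $\alpha\in(0,1)$ and every $x$, the limit
\[
G_\alpha:=\lim_{s\to\infty}\lim_{t\to\infty}P^x\big(R_t\leq q_t(\alpha)\,\big|\,\mathcal F_s\big)
\]
exists almost surely. There are at most countably many disjoint open intervals $I_j\subseteq(0,1)$, and $[0,\infty]$-valued random variables $Z_j$, with the following properties.
\begin{enumerate}
\item[(a)] The function $\alpha_j(y):=E\exp\{-Z_j\e^{-y}\}$ maps $\R$ onto $I_j$. For all $x,y\in\R$ we have $G_{\alpha_j(y)}=\exp\{-Z_j\e^{-y}\}$ $P^x$-almost surely, and
\[
\lim_{t\to\infty}P^x\big(R_t\leq q_t(\alpha_j(y))\big)=E^x\exp\{-Z_j\e^{-y}\}.
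\]
\item[(b)] If $\alpha\notin\bigcup_jI_j$, then $\mathbf 1_{\{R_t\leq q_t(\alpha)\}}$ converges in $P$-probability.
\end{enumerate}
In particular, if none of the indicators $\mathbf 1_{\{R_t\leq q_t(\alpha)\}}$ converges in probability, then there is a single interval $I_1=(0,1)$, and $0<Z_1<\infty$ $P$-almost surely.
\end{Theorem}

So any randomness of $R_t$ that the early history does not decide is of Gumbel type, after a deterministic change of scale. In this generality the scale is not explicit.

The conclusion cannot be strengthened to a single Gumbel mixture. For $\mu_t=\beta\delta_{ct}$ with $0<|c|<\beta$, the population stays bounded with positive probability. One interval then has $Z=M_\infty$, and another, seen on the scale $\sqrt t$, has $Z=\lim_t|N_t|$. For a single particle obeying $\dd X_t=X_t\,\dd t+\dd B_t$, alternative (b) holds for every $\alpha$.

\subsection{Comparison with other branching Brownian motion models}
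Gumbel mixtures were found by Lalley and Sellke for a constant branching rate \cite{LS87} and for integrable rates vanishing at infinity \cite{LS88}. Formula \eqref{BH} was extended to the particles near the frontier by Bocharov \cite{B}, and to compactly supported branching measures on $\R^d$ by Nishimori and Shiozawa \cite{NS}. Limit laws are also known for periodic rates \cite{LTZ} and for a rate that is raised sufficiently on a half-line \cite{HH}, and tightness is known for a class of random rates \cite{CDO}. In all these works the rate is independent of time. The time-dependent models of \cite{BoH,MZ} are instead homogeneous in space.

The closest predecessor of Theorem \ref{universal} is the following.

\begin{Theorem}[S. Lalley, T. Sellke, \cite{LS92}]
For a time-homogeneous one-dimensional branching diffusion, $\lim_{t\to\infty}P^x(R_t\leq q_t(\alpha))$ exists for all $x$ and $\alpha$. If the motion is recurrent then, after a rescaling of space, $R_t-t$ has a non-trivial limit in distribution.
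\end{Theorem}

Theorem \ref{universal} removes time-homogeneity from the first assertion and identifies the form of the limit.

In Section 2 we compute first and second moments, as was done in \cite{BH} for a fixed catalyst. Here they produce additive martingales only along subsequences, and they do not show that different subsequences give the same martingale.

Section 3 provides this uniqueness by ordering solutions of the F-KPP equation according to their steepness. The method goes back to \cite{KPP}. Steepest solutions in heterogeneous media were studied in \cite{DGM,N}, and the same comparison principle is used in \cite{CDO}. The step that we add is Proposition \ref{power}: a steepest solution remains steepest when the limit of its product martingale is raised to a power. This symmetry takes the place of time translation, and it yields Theorem \ref{universal}. In Section 4 we combine the two ingredients to prove Theorems \ref{cox} and \ref{main}.

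\section{First and second moment estimates.}
Throughout, $C$ is a finite constant that may change from line to line, and $\overline\Phi:=1-\Phi$.

\subsection{`Many-to-One' lemma and bounds on the mean density}
Define
\[
k(s,x;t,z):=\sum_{j\geq0}\ \int_{s<r_1<\dots<r_j<t}\int_{\R^j}p_{r_1-s}(x,w_1)\cdots p_{t-r_j}(w_j,z)\prod_{i=1}^j\mu_{r_i}(\dd w_i)\,\dd r_i ,
\]
where the term $j=0$ is $p_{t-s}(x,z)$. This kernel satisfies the Chapman--Kolmogorov equation and $k\geq p$. The standard first moment formula (see \cite{HR}), with the exponential expanded in series, reads as follows.

\begin{Lemma}[`Many-to-One' Lemma]
For measurable $f\geq0$,
\[
K_{s,t}f(x):=E^{s,x}\sum_{u\in N_t}f(X^u_t)=\mathbb E^{s,x}\big[\e^{A_t-A_s}f(X_t)\big]=\int k(s,x;t,z)f(z)\,\dd z .
\]
\end{Lemma}

We always use the version $\rho(t,z)=k(0,0;t,z)$ of the mean density. Separating the first or the last factor in the series gives
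\begin{align}
K_{s,t}f(x)&=\mathbb E^{s,x}f(X_t)+\int_s^t\!\!\int p_{r-s}(x,w)K_{r,t}f(w)\,\mu_r(\dd w)\,\dd r,\label{first}\\
E|N_t^y|&=\int_{[0,t)\times\R}\overline\Phi\Big(\frac{y-x}{\sqrt{t-s}}\Big)\,\Gamma(\dd s,\dd x),\label{last}
\end{align}
where $\Gamma:=\delta_{(0,0)}+\rho(s,x)\mu_s(\dd x)\dd s$. Summing over unit intervals, we also have
\begin{equation}\label{gauss}
\int p_h(x,w)\,\nu(\dd w)\leq C\|\nu\|\,(1+h^{-1/2}).
\end{equation}

\begin{Lemma}\label{kernel}
There are absolute constants $c_0\in(0,1]$ and $C$ such that, with $\delta(t):=c_0b(t)^{-2}$, the following hold for all $f\geq0$.
\begin{enumerate}
\item[(a)] If $s<r\leq t+1$ and $r-s\leq\delta(t)$, then $k(s,x;r,z)\leq2p_{r-s}(x,z)$.
\item[(b)] For $s<r<t$ and any measure $\nu$,
\[
\int k(s,x;r,w)K_{r,t}f(w)\,\nu(\dd w)\leq C\|\nu\|\Big(b(r)+\frac1{\sqrt{r-s}}+\frac1{\sqrt{t-r}}\Big)K_{s,t}f(x).
\]
\item[(c)] For $1\leq s<t\leq T-1$, with $D:=Cb(t)^2\exp\{(z-x)^2/(2(t-s))\}$,
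\[
\rho(s,x)\leq D\rho(t,z),\qquad K_{t,T}f(z)\leq DK_{s,T}f(x).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) A Brownian bridge over $[s,r]$ has variance $(r_1-s)(r-r_1)/(r-s)$ at time $r_1$. By \eqref{gauss}, the term $j=1$ of the series is therefore at most $Cb(t)\sqrt{r-s}\,p_{r-s}(x,z)$. For small $c_0$ this is at most $\frac12p_{r-s}(x,z)$, and by induction the $j$th term is at most $2^{-j}p_{r-s}(x,z)$.

(b) Let $h=\min\{\delta(r),r-s,t-r\}$. By (a),
\[
k(r-h,x';r,w)\,k(r,w;r+h,z')\leq4p_{2h}(x',z')\,p_{h/2}\big(\tfrac{x'+z'}2,w\big).
\]
The $\nu$-integral of this is at most $C\|\nu\|h^{-1/2}k(r-h,x';r+h,z')$. Now apply the Chapman--Kolmogorov equation at times $r\pm h$.

(c) Let $h=\delta(t)$. From $\frac{(z-w)^2}{t-s+h}\leq\frac{(z-x)^2}{t-s}+\frac{(x-w)^2}h$ we get $2p_h(w,x)\leq Dp_{t-s+h}(w,z)$. Integrating against $\rho(s-h,w)\,\dd w$, and using (a) and $k\geq p$, proves the first inequality. For the second, exchange $x$ and $z$ and integrate against $K_{t+h,T}f(w)\,\dd w$.
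\end{proof}

By (a), $k\leq Cp$ on every bounded time interval, so there is no explosion. Also by (a),
\begin{equation}\label{rhoN}
\rho(t,x)\leq Cb(t)E|N_t|,\qquad t\geq1.
\end{equation}

\subsection{Applications to catalysts near a ray}
In this subsection we assume \eqref{ray}, so that $b(t)$ and $\mu_t(\R)$ are at most $\e^{o(t)}$. Put
\[
\ell(t):=\log\rho(t,ct),\qquad\mathcal Z:=\{(t,x):|x-ct|\leq d(t)\}.
\]

\begin{Lemma}\label{zone}
\begin{enumerate}
\item[(a)] Let $(s_t,x_t)\in\mathcal Z$ be defined for all large $t$, with $s_t/t\to1$. Then the lower and upper limits of $t^{-1}\log\rho(s_t,x_t)$ are $\underline\lambda$ and $\overline\lambda$.
\item[(b)] For $\lambda\in(0,\infty)$, condition \eqref{growth} is equivalent to $\underline\lambda=\overline\lambda=\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\epsilon\in(0,1)$, Lemma \ref{kernel}(c) gives
\[
\ell((1-\epsilon)t)-c^2\epsilon t-o(t)\leq\log\rho(s_t,x_t)\leq\ell((1+\epsilon)t)+c^2\epsilon t+o(t),
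\]
and (a) follows on letting $\epsilon\downarrow0$.

If $\underline\lambda=\overline\lambda=\lambda$, then \eqref{growth} follows from \eqref{rhoN}, (a) and $E|N_t|=\Gamma([0,t)\times\R)$. Conversely, assume \eqref{growth}. Then $\overline\lambda\leq\lambda$ by \eqref{rhoN}. Since $\lambda>0$, there are $\epsilon_t\to0$ such that $\Gamma$ gives mass at least $\frac12E|N_t|$ to the times in $[(1-\epsilon_t)t,t]$. Hence $\rho\geq\e^{\lambda t-o(t)}$ at some point of $\mathcal Z$ with such a time coordinate, and (a) gives $\underline\lambda\geq\lambda$.
\end{proof}

\begin{Proposition}\label{profile}
Suppose that $0<\underline\lambda\leq\overline\lambda<\infty$. There are probability measures $\nu_t$ on a fixed compact subset of $(0,\infty)$ such that, uniformly for $h\in[0,1]$ and bounded $y$,
\begin{equation}\label{star}
E\big|N_{t+h}^{m(t)+y}\big|=\int\e^{-\xi y+\xi^2h/2}\,\nu_t(\dd\xi)+o(1).
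\end{equation}
The measures $\nu_t$ converge if and only if $\underline\lambda=\overline\lambda$. If the common value is $\lambda$, then $\nu_t\to\delta_\theta$ and $m(t)/t\to\theta/2$, where $\theta=c+\sqrt{c^2+2\lambda}$.
\end{Proposition}

\begin{proof}
\underline{The speed.} For $v>c^+:=\max(c,0)$ put $\Lambda(v):=2v(v-c)$ and $\sigma:=v/(2v-c)\in(0,1)$. Then $\Lambda$ is an increasing bijection onto $(0,\infty)$, and
\begin{equation}\label{square}
\frac{(vt-cs)^2}{2(t-s)}=\Lambda(v)s+\frac{(2v-c)^2(\sigma t-s)^2}{2(t-s)} .
\end{equation}
Let $y=vt+o(t)$. Applying Lemma \ref{kernel}(c) between $(\sigma t,c\sigma t)$ and $(t,z)$ for $z\in[y,y+1]$ gives
\begin{equation}\label{lower}
\log E|N^y_t|\geq\ell(\sigma t)-\Lambda(v)\sigma t-o(t).
\end{equation}
For $(s,x)\in\mathcal Z$ with $s<t$ we have, uniformly, $y-x=(vt-cs)(1+o(1))$, and also $\rho(s,x)\leq\e^{\overline\lambda s+o(t)}$ if $s\geq1$. The mass $\Gamma([0,1]\times\R)$ is finite. Hence, by \eqref{square} and $\overline\Phi(z)\leq\e^{-z^2/2}$, a set $S\subseteq[0,t)$ of times contributes to \eqref{last} at most
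\begin{equation}\label{upper}
\exp\Big\{o(t)+\sup_{s\in S}\Big[(\overline\lambda-\Lambda(v))s-\frac{(2v-c)^2(\sigma t-s)^2}{4t}\Big]\Big\}.
\end{equation}
Thus $E|N_t^{vt}|$ tends to $\infty$ if $\Lambda(v)<\underline\lambda$ and to $0$ if $\Lambda(v)>\overline\lambda$. It follows that
\begin{equation}\label{speed}
c^+<\Lambda^{-1}(\underline\lambda)\leq\liminf_{t\to\infty}\frac{m(t)}t\leq\limsup_{t\to\infty}\frac{m(t)}t\leq\Lambda^{-1}(\overline\lambda).
\end{equation}

\underline{Proof of \eqref{star}.} Now let $y$ be bounded. By \eqref{speed} there is $\eta>0$ such that, for large $t$, we have $\eta t\leq m(t)+y-x\leq t/\eta$ whenever $(s,x)\in\mathcal Z$ and $s\leq t+1$. Write the left-hand side of \eqref{star} as in \eqref{last}. Times $s>(1-\epsilon)t$ contribute at most
\[
\exp\Big\{\overline\lambda t+o(t)-\frac{\eta^2t^2}{2(\epsilon t+1)}\Big\},
\]
and we fix $\epsilon$ so small that this tends to $0$. For $s\leq(1-\epsilon)t$ the slope $\xi:=(m(t)-x)/(t-s)$ lies in $[\eta,1/(\eta\epsilon)]$. The Gaussian tail asymptotics give, uniformly,
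\[
\overline\Phi\Big(\frac{m(t)+y-x}{\sqrt{t+h-s}}\Big)=(1+o(1))\,\e^{-\xi y+\xi^2h/2}\ \overline\Phi\Big(\frac{m(t)-x}{\sqrt{t-s}}\Big).
\]
The measure $\overline\Phi((m(t)-x)/\sqrt{t-s})\,\Gamma(\dd s,\dd x)$ on $\{s\leq(1-\epsilon)t\}$ has mass $1-o(1)$. We take for $\nu_t$ its normalised image under $(s,x)\mapsto\xi$.

\underline{Convergence of $\nu_t$.} Suppose that $\underline\lambda=\overline\lambda=\lambda$. By \eqref{speed}, $m(t)/t\to v:=\Lambda^{-1}(\lambda)=\theta/2$. By \eqref{upper}, only times $s=\sigma t+o(t)$ contribute to $E|N_t^{m(t)}|$. At those times $\xi\to(v-c\sigma)/(1-\sigma)=2v$, so $\nu_t\to\delta_\theta$.

Conversely, suppose that $\nu_t\to\nu$. By \eqref{star}, $m(t+h)-m(t)$ stays bounded for $h\in[0,1]$, and $m(t+1)-m(t)$ tends to the unique $v$ with $\int\e^{-\xi v+\xi^2/2}\nu(\dd\xi)=1$. Hence $m(t)/t\to v$, and $v>c^+$ by \eqref{speed}. Taking $y=m(t)$ in \eqref{lower} gives $\overline\lambda\leq\Lambda(v)$. So \eqref{upper} shows again that only times $s=\sigma t+o(t)$ contribute to $E|N_t^{m(t)}|=1$. At those times the integrand in \eqref{last} is $\e^{-\Lambda(v)\sigma t+o(t)}$. Therefore $\rho(s,x)\geq\e^{\Lambda(v)\sigma t-o(t)}$ for some $(s,x)\in\mathcal Z$ with $s=\sigma t+o(t)$. Lemma \ref{zone}(a) now gives $\underline\lambda\geq\Lambda(v)$.
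\end{proof}

\subsection{`Many-to-Two' lemma and applications}
Sorting pairs of particles by the death of their last common ancestor gives the standard second moment formula (see \cite{HR}, and \cite{BH} for a fixed catalyst).

\begin{Lemma}[`Many-to-Two' Lemma]\label{two}
For measurable $f\geq0$,
\[
E^{s,x}\Big(\sum_{u\in N_t}f(X^u_t)\Big)^2=K_{s,t}(f^2)(x)+2\int_s^t\!\!\int k(s,x;r,w)\big(K_{r,t}f(w)\big)^2\mu_r(\dd w)\,\dd r .
\]
\end{Lemma}

Assume now the hypotheses of Theorem \ref{cox}. Let $E|N_t^{y_t}|\to a\in(0,\infty)$ and put $n^t_s(x):=E^{s,x}|N_t^{y_t}|$. Constants may depend on $a$. Lemma \ref{kernel}(b) with $\nu=\delta_w$ gives
\begin{equation}\label{dual}
\rho(r,w)\,n^t_r(w)\leq C\big(b(r)+(t-r)^{-1/2}\big),\qquad1\leq r<t.
\end{equation}

\begin{Proposition}\label{sub}
Every sequence of times $t\to\infty$ has a subsequence along which $n^t_s(x)\to\psi_s(x)$ for all $s,x$, where $\psi_0(0)=a$ and $\psi_s=K_{s,r}\psi_r$ for $s<r$. The martingale $W_t:=\sum_{u\in N_t}\psi_t(X^u_t)$ is bounded in $L^2(P^{s,x})$ for all $s,x$. Moreover
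\begin{equation}\label{eps}
\sup_x\psi_s(x)\leq C\varepsilon(s),\qquad E^{s,x}W_\infty^2\leq C\varepsilon(s)\psi_s(x),
\end{equation}
where
\[
\varepsilon(s):=\int_s^\infty b(r)^2\big(1+(r-s)^{-1/2}\big)\|\psi_r\|_{L^\infty(\mu_r)}\,\dd r\to0\quad\text{as }s\to\infty.
\]
\end{Proposition}

\begin{proof}
First, $y_t/\sqrt t\to\infty$. Otherwise $y_t\leq L\sqrt t$ along a sequence, and Fatou's lemma with $k\geq p$ gives $a\geq\overline\Phi(L)E|N_s|$ for every $s$, which is impossible.

Let $t':=t-\delta(t-1)$. For $r\leq t'$ we have $(t-r)^{-1/2}\leq Cb(r)$. So \eqref{dense} and \eqref{dual} give $n^t_r\leq Cb(r)^{-8}$ on $\supp\mu_r$ for $t_0\leq r\leq t'$. Apply \eqref{first} on $[s,t']$ to $f=n^t_{t'}$, and use Lemma \ref{kernel}(a) and \eqref{gauss}. For $t_0\leq s\leq t'$ we obtain
\begin{equation}\label{nbound}
n^t_s(x)\leq2\,\mathbb P^{s,x}(X_t>y_t)+C\int_s^\infty b(r)^{-7}\big(1+(r-s)^{-1/2}\big)\dd r .
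\end{equation}
Hence, for each $s$, the functions $n^t_s$ are bounded uniformly in large $t$. Choose a subsequence along which $n^t_j$ converges weakly-$*$ in $L^\infty(\R)$ for every integer $j$. Then $n^t_s(x)=K_{s,j}n^t_j(x)$ converges for all $s,x$, and the limit satisfies $\psi_s=K_{s,r}\psi_r$ by dominated convergence.

The function $\psi$ is bounded on bounded time intervals, and $\psi_r\leq Cb(r)^{-8}$ on $\supp\mu_r$ for $r\geq t_0$. Since $b(r)\geq r$, the quantity $\varepsilon(s)$ is finite and tends to $0$. The first term in \eqref{nbound} vanishes as $t\to\infty$, so $\sup_x\psi_T(x)\to0$ as $T\to\infty$. Letting $T\to\infty$ in \eqref{first} with $f=\psi_T$ now proves the first bound in \eqref{eps}. Finally, Lemmas \ref{two} and \ref{kernel}(b) give
\[
E^{s,x}W_T^2\leq\psi_s(x)\Big(\sup_z\psi_T(z)+C\varepsilon(s)\Big),
\]
which proves the remaining claims.
\end{proof}

\section{Product martingales and steepest solutions.}
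This section treats an arbitrary branching diffusion and does not use Section 2. Here $\mathbb P^{s,x}$ is the law of the motion of one particle.

A \emph{solution} on a time interval is a measurable function $V_t(x)\in[0,1]$ such that, for all $s<t$ in the interval and all $x$,
\[
1-V_s(x)=E^{s,x}\Pi_t(V),\qquad\text{where }\Pi_t(V):=\prod_{u\in N_t}\big(1-V_t(X^u_t)\big).
\]
This is the integrated form of the backward F-KPP equation. Any terminal function at time $t$ determines a solution on $[0,t]$. In particular $U^{t,y}_s(x):=P^{s,x}(R_t>y)$ is the solution with terminal function $\mathbf 1_{(y,\infty)}$.

A solution on $[0,\infty)$ is called \emph{global}. For a global solution, $\Pi_t(V)$ is a bounded martingale under every $P^{s,x}$, and we denote its limit by $\Pi(V)$.

\subsection{Comparison of solutions}

\begin{Lemma}[Feynman--Kac formula]\label{FK}
For two solutions $U,V$ on $[s,t]$,
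\begin{equation}\label{FKeq}
(U_s-V_s)(x)=\mathbb E^{s,x}\Big[\exp\Big\{\int_s^tg(r,X_r)\,\dd A_r\Big\}(U_t-V_t)(X_t)\Big],
\end{equation}
where
\[
g:=-1+\sum_{j\geq1}\pi_j\sum_{i=1}^j(1-U)^{i-1}(1-V)^{j-i}\in[-1,\infty].
\]
With the convention $0\cdot\infty=0$, the expectation converges absolutely. For binary branching $g=1-U-V$.
\end{Lemma}

\begin{proof}
Order $N_t$ lexicographically and put
\[
\omega_u:=\prod_{u'<u}\big(1-U_t(X_t^{u'})\big)\prod_{u'>u}\big(1-V_t(X_t^{u'})\big).
\]
Telescoping gives $\Pi_t(V)-\Pi_t(U)=\sum_u\omega_u(U_t-V_t)(X^u_t)$. It also shows that each of $\sum_u\omega_uU_t(X^u_t)$ and $\sum_u\omega_uV_t(X^u_t)$ is at most $1$.

Suppose that the ancestral line of $u$ follows the $i$th of $j$ children born at $(r,w)$. The other $j-1$ subtrees contribute the factor $(1-U_r(w))^{i-1}(1-V_r(w))^{j-i}$ to the conditional mean of $\omega_u$. Summing over the number $n$ of branchings on the line, we get for $f\geq0$
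\[
E^{s,x}\sum_u\omega_uf(X^u_t)=\sum_{n\geq0}\mathbb E^{s,x}\Big[\e^{-(A_t-A_s)}\frac1{n!}\Big(\int_s^t(g+1)(r,X_r)\,\dd A_r\Big)^nf(X_t)\Big].
\]
Apply this to $f=(U_t-V_t)^\pm$, for which the left-hand side is at most $1$, and subtract.
\end{proof}

Applied to indicators of half-lines, \eqref{FKeq} shows that the distribution function of $R_t$ is continuous and strictly increasing. So $q_t(\alpha)$ is well defined for $t>0$.

We say that $f$ is \emph{steeper} than $\tilde f$, and write $f\succeq\tilde f$, if there are no $x<x'$ with $f(x)>\tilde f(x)$ and $f(x')<\tilde f(x')$. This relation is preserved by pointwise limits. It is also preserved when one strictly increasing map is applied to both functions.

\begin{Lemma}\label{sturm}
If $U,V$ are solutions on $[s,t]$ and $U_t\succeq V_t$, then $U_s\succeq V_s$.
\end{Lemma}

\begin{proof}
We use the path exchange of Karlin and McGregor \cite{KM}. Let $F^\pm(x)$ be the right-hand side of \eqref{FKeq} with $(U_t-V_t)^\pm$ in place of $U_t-V_t$.

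For $x<x'$, write $F^+(x)F^-(x')$ as an expectation over independent paths $X,X'$ started from $x,x'$. Since $U_t\succeq V_t$, the integrand vanishes unless $X_t>X'_t$, and then the paths have met. Exchanging them after their first meeting preserves their joint law and the product of the two exponential weights. Hence
\[
F^+(x)F^-(x')\leq F^-(x)F^+(x').
\]
So we cannot have both $F^+(x)>F^-(x)$ and $F^-(x')>F^+(x')$.
\end{proof}

Call a global solution $U$ \emph{steepest} if $U_t\succeq V_t$ for every global solution $V$ and every $t$.

\begin{Lemma}\label{steepest}
\begin{enumerate}
\item[(a)] For any $t_n\to\infty$ and any levels $y_n$, a subsequence of $U^{t_n,y_n}$ converges pointwise to a steepest solution.
\item[(b)] Two steepest solutions with the same value at time $0$ and position $0$ coincide.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Write $U^n=U^{t_n,y_n}$, and pass to a subsequence along which $U^n_r$ converges weakly-$*$ for every rational $r$. Then $\mathbb E^{s,x}U^n_r(X_r)$ converges for every rational $r>s$. It differs from $U^n_s(x)$ by at most the probability of a branching in $[s,r]$, which tends to $0$ as $r\downarrow s$. So $U^n_s(x)$ converges for all $s,x$, and the limit is a global solution by bounded convergence.

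For any global solution $V$ we have $\mathbf 1_{(y_n,\infty)}\succeq V_{t_n}$. By Lemma \ref{sturm}, the limit is steepest.

(b) If $U$ and $V$ are both steepest, then for each $t$ the function $U_t-V_t$ does not take both signs. Since $U_0(0)=V_0(0)$, formula \eqref{FKeq} forces $U_t=V_t$ almost everywhere for every $t>0$. A second use of \eqref{FKeq} gives equality everywhere.
\end{proof}

\subsection{Powers of a steepest solution}
For a global solution $V$ and $\kappa>0$ define
\[
V^{[\kappa]}_s(x):=1-E^{s,x}\big[\Pi(V)^\kappa\big].
\]

\begin{Proposition}\label{power}
$V^{[\kappa]}$ is a global solution, and $\Pi(V^{[\kappa]})=\Pi(V)^\kappa$ almost surely under every $P^{s,x}$. If $U$ is steepest, then so is $U^{[\kappa]}$.
\end{Proposition}

\begin{proof}
The solution on $[0,t]$ with terminal function $1-(1-V_t)^\kappa$ is $1-E^{s,x}[\Pi_t(V)^\kappa]$. As $t\to\infty$ it converges pointwise to $V^{[\kappa]}$, which is therefore a global solution. By the branching property, $\Pi_r(V^{[\kappa]})=E^{s,x}[\Pi(V)^\kappa\,|\,\mathcal F_r]$, and this tends to $\Pi(V)^\kappa$. In particular $(V^{[1/\kappa]})^{[\kappa]}=V$.

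Now let $U$ be steepest, let $V$ be any global solution, and put $\tilde V:=V^{[1/\kappa]}$. For every $t$ we have $U_t\succeq\tilde V_t$, and so
\[
1-(1-U_t)^\kappa\succeq1-(1-\tilde V_t)^\kappa .
\]
By Lemma \ref{sturm}, the solutions with these terminal functions satisfy the same relation at each time $s<t$. Letting $t\to\infty$ gives $U^{[\kappa]}_s\succeq\tilde V^{[\kappa]}_s=V_s$.
\end{proof}

We record one more fact. If $U^{t,y_t}\to U$ pointwise, then
\[
P^x(R_t\leq y_t\,|\,\mathcal F_s)=\Pi_s(U^{t,y_t})\to\Pi_s(U)=E^x[\Pi(U)\,|\,\mathcal F_s].
\]
Approximating $H\in\mathcal F_\infty$ by events in $\mathcal F_s$, we deduce that
\begin{equation}\label{stable}
P^x\big(\{R_t\leq y_t\}\cap H\big)\to E^x\big[\Pi(U)\mathbf 1_H\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{universal}]
By Lemma \ref{steepest}, $U^{t,q_t(\alpha)}$ converges as $t\to\infty$ to the unique steepest solution $U^{(\alpha)}$ with $U^{(\alpha)}_0(0)=1-\alpha$. So $G_\alpha=\Pi(U^{(\alpha)})$ exists, and $EG_\alpha=\alpha$. Proposition \ref{power} and Lemma \ref{steepest}(b) show that for every $\kappa>0$
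\[
G_\alpha^\kappa=G_{\alpha'}\quad P^x\text{-almost surely},\qquad\text{where }\alpha'=E[G_\alpha^\kappa]\in(0,1).
\]
The sets $O(\alpha):=\{E[G_\alpha^\kappa]:\kappa>0\}$ therefore partition $(0,1)$.

If $P(0<G_\alpha<1)>0$, then $O(\alpha)$ is the open interval $(P(G_\alpha=1),P(G_\alpha>0))$. These are the intervals $I_j$. Choose one $\alpha$ in each and put $Z_j:=-\log G_\alpha$. Then (a) follows by taking $\kappa=\e^{-y}$ and using \eqref{stable}.

Otherwise $G_\alpha=\mathbf 1_H$ with $P(H)=\alpha$. By \eqref{stable}, the intersection of $H$ with $\{R_t\leq q_t(\alpha)\}$ has probability tending to $\alpha$. Both events have probability $\alpha$, so (b) follows. The last assertion holds because $(0,1)$ is connected.
\end{proof}

\section{Limiting Distribution of the Rightmost Particle.}
We return to the model of Section 1.1.

\begin{proof}[Proof of Theorem \ref{cox}]
Let $E|N_t^{y_t}|\to a\in(0,\infty)$ and write $U^t:=U^{t,y_t}$.

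\underline{Linearisation.} Apply Lemma \ref{FK} with $V=0$. Then $1-\e^{-z}\leq z$ and the Markov property give
\begin{align*}
0\leq n^t_s(x)-U^t_s(x)&=\mathbb E^{s,x}\Big[\e^{A_t-A_s}\Big(1-\e^{-\int_s^tU^t_r(X_r)\dd A_r}\Big)\mathbf 1_{\{X_t>y_t\}}\Big]\\
&\leq\int_s^t\!\!\int k(s,x;r,w)\,U^t_r(w)\,n^t_r(w)\,\mu_r(\dd w)\,\dd r .
\end{align*}
We have $U^t\leq\min(1,n^t)\leq\sqrt{n^t}$. So \eqref{dense} and \eqref{dual} give $U^t_r\leq Cb(r)^{-4}(1+(t-r)^{-1/4})$ on $\supp\mu_r$ for $r\geq t_0$. By Lemma \ref{kernel}(b), for $t_0\leq s\leq t-2$,
\begin{equation}\label{linear}
0\leq1-\frac{U^t_s(x)}{n^t_s(x)}\leq C\int_s^t\Big(1+\frac1{\sqrt{r-s}}+\frac1{\sqrt{t-r}}\Big)\Big(1+\frac1{(t-r)^{1/4}}\Big)\frac{\dd r}{r^2}\leq\frac Cs .
\end{equation}

\underline{Subsequential limits.} By Proposition \ref{sub} and Lemma \ref{steepest}(a), every sequence of times tending to infinity has a subsequence along which $n^t\to\psi$ and $U^t\to U$, with $U$ steepest. By \eqref{linear},
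\[
(1-C/s)\psi_s\leq U_s\leq\psi_s,\qquad s\geq t_0.
\]
Since $\sup_x\psi_s(x)\to0$, it follows that $-\log\Pi_s(U)=(1+o(1))W_s$. Hence $\Pi(U)=\e^{-W_\infty}$ under every $P^{s,x}$. Also $E^{s,x}W_\infty=\psi_s(x)$, by $L^2$-boundedness.

\underline{Uniqueness.} Let $(\tilde a,\tilde\psi,\tilde W,\tilde U)$ arise in the same way from other levels and another subsequence. Both $W_\infty$ and $\tilde W_\infty$ are finite and have positive mean. So we can choose $\kappa,\tilde\kappa>0$ with
\[
E\e^{-\kappa W_\infty}=E\e^{-\tilde\kappa\tilde W_\infty}.
\]
The solutions $U^{[\kappa]}$ and $\tilde U^{[\tilde\kappa]}$ are steepest by Proposition \ref{power}, so they coincide by Lemma \ref{steepest}(b). Thus $\kappa W_\infty=\tilde\kappa\tilde W_\infty$ under every $P^{s,x}$. Taking expectations gives $\kappa\psi=\tilde\kappa\tilde\psi$, and hence $\psi/a=\tilde\psi/\tilde a$.

So $\psi/a$ depends neither on the levels nor on the subsequence. The choice $y_t=m(t)$ shows that $\varphi$ exists and equals this function. Consequently $W=aM$, and $U^t$ converges along all $t\to\infty$ to a solution $U$ with $\Pi(U)=\e^{-aM_\infty}$. The theorem follows from \eqref{stable}.
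\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{zone}(b), we have $0<\underline\lambda\leq\overline\lambda<\infty$ in both parts. Lemma \ref{zone}(a) then gives \eqref{dense}, and \eqref{rhoN} gives $E|N_t|\to\infty$. So Theorem \ref{cox} applies.

\underline{The limit law.} Under \eqref{growth}, Proposition \ref{profile} gives $m(t)/t\to\theta/2$ and $E|N_t^{m(t)+y}|\to\e^{-\theta y}$. Theorem \ref{cox} now yields \eqref{main_eq}. With $H=\{M_\infty>0\}$ it also yields the convergence claimed in (b).

\underline{Tightness and necessity.} Let $L(a):=E[\e^{-aM_\infty}\,|\,M_\infty>0]$, which decreases continuously and strictly from $1$ to $0$. By Theorem \ref{cox} and monotonicity in $y$,
\[
\sup_y\Big|P(R_t\leq y\,|\,M_\infty>0)-L\big(E|N^y_t|\big)\Big|\to0 .
\]
Together with \eqref{star}, this proves tightness.

Suppose that $R_t-\tilde m(t)$ converges in distribution under the conditional measure. Then $\tilde m(t)-m(t)$ is bounded for large $t$. Along a sequence on which $\tilde m(t)-m(t)\to y_0$ and $\nu_t\to\nu$, the limiting distribution function is
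\[
y\mapsto L\Big(\int\e^{-\xi(y+y_0)}\nu(\dd\xi)\Big).
\]
This function determines $y_0$, because it takes the value $L(1)$ only at $-y_0$. It then determines $\nu$ through its Laplace transform. Hence $\nu_t$ converges, and \eqref{growth} follows from Proposition \ref{profile} and Lemma \ref{zone}(b).

\underline{The event $\{M_\infty>0\}$.} Assume \eqref{growth} and take $\psi=\varphi$ in Proposition \ref{sub}. All $o(\cdot)$ terms below are deterministic. By \eqref{dual} and Lemma \ref{zone}, $\varphi_r(w)\leq\e^{-\lambda r+o(r)}$ on $\mathcal Z$. Hence $\varepsilon(s)\leq\e^{-\lambda s+o(s)}$, and \eqref{eps} gives
\begin{equation}\label{MN}
M_s\leq C\varepsilon(s)|N_s|\leq\e^{-\lambda s+o(s)}|N_s| .
\end{equation}
Taking $P$-expectations in the first inequality shows that $\varepsilon(s)\geq\e^{-\lambda s-o(s)}$. For every $\eta>0$, times $r>(1+\eta)s$ thus contribute a vanishing proportion of $\varepsilon(s)$. So there are points $(r_s,w_s)\in\mathcal Z$ with $r_s/s\to1$ and $\varphi_{r_s}(w_s)\geq\e^{-\lambda s-o(s)}$.

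Apply Lemma \ref{kernel}(c) between $(s,w)\in\mathcal Z$ and $(r_{(1+\eta)s},w_{(1+\eta)s})$, and let $\eta\downarrow0$. We find that $\varphi_s(w)\geq\e^{-\lambda s-o(s)}$ on all of $\mathcal Z$. Inserting this bound and using Lemma \ref{kernel}(b),
\[
E^x\big[|N_{j+1}|-|N_j|\,\big|\,\mathcal F_j\big]=\sum_{u\in N_j}\int_j^{j+1}\!\!\int k(j,X^u_j;r,w)\,\mu_r(\dd w)\,\dd r\leq\e^{\lambda j+o(j)}M_j .
\]
By the conditional Markov inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{births}
|N_{j+1}|-|N_j|\leq j^2\e^{\lambda j+o(j)}M_j\qquad\text{for all large }j .
\end{equation}
On $\{M_\infty>0\}$, the bounds \eqref{MN} and \eqref{births} give $t^{-1}\log|N_t|\to\lambda$.

Finally, the branching property and \eqref{eps} give $\operatorname{Var}(M_\infty\,|\,\mathcal F_j)\leq C\varepsilon(j)M_j$. By Chebyshev's inequality,
\[
P^x(M_\infty=0\,|\,\mathcal F_j)\leq C\varepsilon(j)/M_j .
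\]
On $\{M_\infty=0\}$ the left-hand side tends to $1$, so eventually $M_j\leq\e^{-\lambda j+o(j)}$. Then \eqref{births} gives $t^{-1}\log|N_t|\to0$ on this event.
\end{proof}

\end{document}
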